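# A Mach-Number Criterion for Three-Dimensional Superfluid Flow Through a Constriction at Any Interaction Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a stability criterion for stationary Gross-Pitaevskii flow through a three-dimensional constriction. It needs no hydrodynamic limit, symmetry or local density approximation. The ratio of fluid velocity to sound speed is replaced by a Mach number $M$ that includes quantum pressure. A vortex-free flow with $M<1$ is stable, any flow with $M>2$ is energetically unstable, and both constants are optimal. In a container, vortex-free flows with $M\le1$ are uniquely determined by their circulation and atom number. When a barrier is raised, such a flow persists without vortices at least until $M=1$. In a soft trap, ghost vortices lying beyond a shell of explicit thickness cannot destabilize a subsonic flow.

**Introduction.**

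A superfluid current lasts as long as no excitation can lower its energy. In a uniform fluid this gives the critical velocity of Landau [1]. In a channel the current decays by phase slips, in which vortices cross the flow [2]. Atomic Bose-Einstein condensates allow this decay to be studied with a tunable barrier across a ring [3].

For a large obstacle, the Gross-Pitaevskii equation (GPE) produces vortices when the flow becomes locally sonic [4]. A trapped cloud is harder to describe, because its Thomas-Fermi density vanishes at the surface. Piazza, Collins and Smerzi [5] simulated constrictions in a waveguide and in a torus. In the hydrodynamic regime they found an instability when the velocity at the Thomas-Fermi surface reaches the sound speed averaged over the cross section [6].

This rule has a limited range. In larger clouds, surface modes lower the Landau velocity below the sound speed [7]. The same authors therefore proposed a local Landau criterion, and observed that it is poorly satisfied for high barriers [8]. Other analytical results concern one-dimensional barriers [9] or special shapes such as steps and corners [10].

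Two bodies of mathematical work are closest to ours. In gas dynamics, subsonic potential flow is unique [11]. In superconductivity, vortex-free states are stable and unique under a pointwise convexity condition, due to Bonnet, Chapman and Monneau [12]. Neither condition takes advantage of quantum pressure, which is what sustains the flow near hard walls and through tunnel barriers.

In this paper, we give one criterion for all these regimes. It is a theorem about the full GPE, for an arbitrary smooth potential and any repulsive coupling. Its main ingredients are two-sided stability bounds with optimal constants and a global uniqueness theorem for subsonic flow with quantum pressure. The ratio used in [5] turns out to be a lower bound for our Mach number, obtained from one trial function.

**Formulation**

We set $\hbar=m=1$ and consider
$$i\partial_t\Psi=\left[-\tfrac12\nabla^2+V+g|\Psi|^2\right]\Psi,\qquad g>0 .$$
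The condensate lies in a smooth bounded container $\Omega$ with the topology of a solid torus. This is either a ring or a waveguide with periodic ends. The wall is hard (Dirichlet) or free (Neumann). The potential $V$ is any smooth function on $\overline\Omega$. It includes the trap and the barrier, so $\Omega$ may extend beyond the Thomas-Fermi surface. Traps without a wall are treated in a later section.

Stationary states are the nonzero critical points of
$$E[\psi]=\int\tfrac12|\nabla\psi|^2+(V-\mu)|\psi|^2+\tfrac g2|\psi|^4 .$$
Write $\psi=fe^{iS}$, $\rho=f^2$, $\boldsymbol v=\nabla S$, $v=|\boldsymbol v|$ and $c=\sqrt{g\rho}$. Where $\psi\ne0$,
$$\nabla\cdot(\rho\boldsymbol v)=0,\qquad \frac{\nabla^2f}{f}=v^2+2(c^2+V-\mu).\tag{1}$$

A state is *vortex-free* if it has no zeros in $\Omega$ and does not degenerate at the wall. This means $\psi\neq0$ on a free wall and $\partial_n\psi\ne0$ on a hard wall. Then $\boldsymbol v$ is smooth up to the wall, and so is the ratio of two such states. The integrations by parts below have no boundary terms, since either $\rho$ vanishes quadratically or the normal derivatives vanish. We denote by $N$ the atom number, by $I$ the current through a cross section, and by $\Phi$ the circulation around the ring.

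The second variation is given by $E[\psi+\phi]=E[\psi]+\frac12Q(\phi)+O(\|\phi\|_{H^1}^3)$, with
$$Q(\phi)=\int|\nabla\phi|^2+2(V-\mu+c^2)|\phi|^2+4g\,(\mathrm{Re}\,\bar\psi\phi)^2 .\tag{2}$$
The phase mode $i\psi$ is always in its kernel. We call $\psi$ *stable* if $Q>0$ on all other directions, and *unstable* if $Q$ takes a negative value.

For a stable state, $Q$ controls the $H^1$ norm on the orthogonal complement of $i\psi$, because its spectrum is discrete. Conservation of $E$ then keeps nearby solutions of the GPE close to $\psi$, up to a phase, for all times. An unstable state is not a local minimum of $E$.

Throughout, $\|a\|^2=\int\rho|a|^2$. Let $w=w_1+iw_2$ be supported where $\psi\neq0$. Integrating by parts and using the stationary equation gives, as in [13],
$$\int|\nabla(\psi w)|^2+2(V-\mu+c^2)|\psi w|^2=\|\nabla w\|^2+2\int\rho\,\boldsymbol v\cdot\mathrm{Im}(\bar w\nabla w).\tag{3}$$
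Since $\rho\boldsymbol v$ is divergence free, it follows that
$$Q(\psi w)=\|\nabla w\|^2+4\|cw_1\|^2+4\int\rho\,w_1\,\boldsymbol v\cdot\nabla w_2 .\tag{4}$$

**Criterion for instability**

We define the Mach number of a stationary state by
$$M=\sup_\sigma\frac{\|v\sigma\|}{\|\sigma\|_*},\qquad \|\sigma\|_*^2=\int\rho\left(c^2\sigma^2+\tfrac14|\nabla\sigma|^2\right).\tag{5}$$
Here $\sigma$ is real, smooth and supported where $\psi\ne0$. For a vortex-free state, density of such functions allows any $\sigma$ that is smooth on $\overline\Omega$. The denominator is the inhomogeneous form of the squared Bogoliubov phase velocity, $c^2+k^2/4$.

With $h=f\sigma$, Eq. (1) gives
$$4\|\sigma\|_*^2=\int|\nabla h|^2+\left[v^2+6c^2+2(V-\mu)\right]h^2 .\tag{6}$$
A vortex-free flow therefore has $M<1$ exactly when the scalar operator
$$A=-\nabla^2+6c^2+2(V-\mu)-3v^2\tag{7}$$
has a positive lowest eigenvalue. A simple sufficient condition is that, everywhere in $\overline\Omega$,
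$$v^2<2c^2+\tfrac23(V-\mu).\tag{8}$$
In the Thomas-Fermi bulk, where $\mu-V=c^2+v^2/2$, this reads $v<c$. On the surface $V=\mu$ it reads $v<\sqrt2\,c$, with $c$ computed from the true density, which does not vanish there. For constant $V$, Eq. (8) is the condition of [12].

**Theorem 1.** *Let $\psi$ be a stationary state.*

*(a) If $\psi$ is vortex-free and $M<1$, it is stable. Moreover, $E[\psi']\ge E[\psi]$ for every vortex-free $\psi'$ with the same circulation and $|\psi'|^2\ge\frac{M}{2-M}\rho$.*

*(b) If $M>2$, then $\psi$ is unstable, even at fixed $N$.*

*(c) For a trial function $\sigma$, let $m=\|v\sigma\|/\|\sigma\|_*>0$ and $\vartheta=\|\nabla\sigma\|^2/(4\|\sigma\|_*^2)\le1$. Let $\kappa>0$ be such that $e^{i\kappa S}$ is single-valued on the support of $\sigma$. Then $\psi$ is unstable if*
$$m^2>(1+y)(1+\vartheta/y),\qquad y=\kappa^2m^2/4 .\tag{9}$$
*In particular, if $S$ is single-valued on that support, $m>1+\sqrt\vartheta$ implies instability.*

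*(d) If $\psi$ contains a vortex line, that is, a zero at which $\mathrm{Re}\nabla\psi$ and $\mathrm{Im}\nabla\psi$ are independent, then $M\ge2$.*

*Proof.* (a) The last term of Eq. (4) is at most $4M\|w_1\|_*\|\nabla w_2\|$ in modulus. This is bounded by $M(4\|w_1\|_*^2+\|\nabla w_2\|^2)$, so
$$Q(\psi w)\ge(1-M)\left(\|\nabla w\|^2+4\|cw_1\|^2\right).\tag{10}$$
By density this holds for every perturbation. The right side vanishes only when $w$ is an imaginary constant.

For the second claim, write $\psi'=\psi\,Ge^{i\theta}$ with $\theta$ single-valued. Equation (3) and $\int\rho\boldsymbol v\cdot\nabla\theta=0$ give
$$E[\psi']-E[\psi]=\int\rho\left[\tfrac12|\nabla G|^2+\tfrac12G^2|\nabla\theta|^2+(G^2-1)\boldsymbol v\cdot\nabla\theta+\tfrac12c^2(G^2-1)^2\right].$$
Minimize pointwise over $\nabla\theta$ and put $\sigma=(G^2-1)/(2G)$. Then
$$E[\psi']-E[\psi]\ge2\left(\tfrac14\|\nabla G\|^2+\|cG\sigma\|^2-\|v\sigma\|^2\right).$$
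The hypothesis $G^2\ge M/(2-M)$ implies $G\ge M$ and $M|\nabla\sigma|=\frac M2(1+G^{-2})|\nabla G|\le|\nabla G|$. By Eq. (5), the right side is nonnegative.

(b) Choose $\sigma$ with $\|v\sigma\|>2\|\sigma\|_*$ and let $h=f\sigma$. For every constant $\gamma$, Eqs. (2) and (6) give
$$Q(e^{i\gamma}h)\le\int|\nabla h|^2+[6c^2+2(V-\mu)]h^2=4\|\sigma\|_*^2-\|v\sigma\|^2<0 .$$
One can choose $\gamma$ so that $\mathrm{Re}\int\bar\psi e^{i\gamma}h=0$, which is the constraint of fixed $N$.

(c) We use waves that follow the phase of the flow, in analogy with the angular modes of a single vortex [14]. Take
$$w_1=\sigma\cos(\kappa S+\gamma),\qquad w_2=-b\,\sigma\sin(\kappa S+\gamma),$$
and normalize $\|\sigma\|_*=1$. The average of Eq. (4) over $\gamma$ is
$$2\left[1+y+b^2(\vartheta+y)-b\kappa m^2\right].$$
Its minimum over $b$ is $2[1+y-m^2y/(\vartheta+y)]$, which is negative under condition (9). So $Q<0$ for some $\gamma$. If $S$ is single-valued, then $\kappa$ is free, and the infimum over $y$ of the right side of Eq. (9) is $(1+\sqrt\vartheta)^2$.

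(d) Suppose $M<2$. By Eq. (6),
$$(4/M^2-1)\int v^2h^2\le\int|\nabla h|^2+[6c^2+2(V-\mu)]h^2$$
for all $h$ supported away from the zeros. A curve has zero capacity in three dimensions. By Fatou's lemma, the inequality therefore extends to a bump function that does not vanish on the vortex line. But $v$ is comparable to the inverse distance from the line, so the left side is infinite. ∎

Both constants are optimal. Consider first a uniform flow with $\Phi=2\pi l$ in a straight guide with free walls and constant $V$. It has $M=v/c$. Taking $\sigma=1$ and $\kappa=1/l$ in part (c) gives instability for $M^2>(1-1/4l^2)^{-1}$. Thus there are unstable flows with $M$ arbitrarily close to 1.

Next, consider a circular guide of unit radius with a hard wall. Let $J_1(k)=0$ at the first positive zero $k$. The axial vortex $\psi=J_1(kr)e^{i\varphi}$ is stationary for $V=\mu-k^2/2-g|\psi|^2$, and
$$Q(\phi)=\int|\nabla\phi|^2-k^2|\phi|^2+4g(\mathrm{Re}\,\bar\psi\phi)^2 .$$
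We claim it is stable for large $g$. Otherwise there are $L^2$-normalized $\phi_g\perp i\psi$ with $Q(\phi_g)\le0$ along a sequence $g\to\infty$. They are bounded in $H^1$. A subsequence converges in $L^2$ to some $\phi=i\theta\psi$, with $\theta$ real and $\int|\nabla\phi|^2-k^2|\phi|^2\le0$. By Eq. (3) this integral equals $\|\nabla\theta\|^2$. So $\theta$ is constant, which contradicts $\phi\perp i\psi$.

By parts (b) and (d), this stable state has exactly $M=2$. No criterion based on $M$ alone can therefore narrow the window $1\le M\le2$.

**Uniqueness of the subsonic flow**

Stability is a local property, and it leaves open how many subsonic flows there are. The proofs in [11,12] use convexity of a pointwise condition. We know of no such convexity for the condition $M\le1$, so we compare two flows directly. We write $\delta a=a_1-a_2$ and $\bar a=(a_1+a_2)/2$.

**Theorem 2.** *Let $\psi_1$ and $\psi_2$ be vortex-free stationary states in the same potential, each with $M\le1$. Then*
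$$\delta I\,\delta\Phi+\delta\mu\,\delta N\ge0,$$
*with equality only if they agree up to a constant phase. In particular, such a flow is determined by one of $\Phi,I$ together with one of $\mu,N$.*

*Proof.* Let $u=\ln(f_1/f_2)$ and $T=\tanh u$, so that $\rho_{1,2}=\bar\rho(1\pm T)$. Set
$$D=\int\tfrac14\bar\rho|\nabla u|^2+g\bar\rho^2T^2 .$$
We use the identity of Brezis and Oswald [15],
$$-\int\delta\!\left(\frac{\nabla^2f}{f}\right)\delta\rho=2\int\bar\rho|\nabla u|^2 .$$
Subtract the two amplitude equations (1), multiply by $\delta\rho=2\bar\rho T$ and integrate. This gives
$$\delta\mu\,\delta N=4D+2\int\bar\rho\,T\,\bar{\boldsymbol v}\cdot\delta\boldsymbol v .$$

The difference of the currents, $\delta\boldsymbol j=\bar\rho(\delta\boldsymbol v+2T\bar{\boldsymbol v})$, is divergence free and has no flux through the wall. The field $\delta\boldsymbol v$ is curl free. Cutting the ring along a cross section gives $\delta I\,\delta\Phi=\int\delta\boldsymbol j\cdot\delta\boldsymbol v$. Adding the two relations and completing the square,
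$$\delta I\,\delta\Phi+\delta\mu\,\delta N=4D-4\int\bar\rho\,T^2|\bar{\boldsymbol v}|^2+\int\frac{|\delta\boldsymbol j|^2}{\bar\rho}.\tag{11}$$

We control the negative term by giving each flow its own trial function,
$$\sigma_{1,2}=\frac{T}{\sqrt{2(1\pm T)}} .$$
These satisfy $\rho_i\sigma_i^2=\bar\rho T^2/2$. Using $\nabla T=(1-T^2)\nabla u$, one finds
$$\rho_{1,2}|\nabla\sigma_{1,2}|^2=\tfrac12\bar\rho\left(1\mp\tfrac T2-\tfrac{T^2}2\right)^2|\nabla u|^2 .$$
The sum of these two expressions is $\bar\rho\,(1-\frac34T^2+\frac14T^4)|\nabla u|^2$. Also $\sum_i\rho_ic_i^2\sigma_i^2=g\bar\rho^2T^2$. Applying $M\le1$ to each flow and adding, we obtain
$$\tfrac12\int\bar\rho\,T^2(v_1^2+v_2^2)\le D-\tfrac1{16}\int\bar\rho\,T^2(3-T^2)|\nabla u|^2 .$$
Since $|\bar{\boldsymbol v}|^2=\frac12(v_1^2+v_2^2)-\frac14|\delta\boldsymbol v|^2$, Eq. (11) becomes
$$\delta I\,\delta\Phi+\delta\mu\,\delta N\ge\int\frac{|\delta\boldsymbol j|^2}{\bar\rho}+\bar\rho\,T^2|\delta\boldsymbol v|^2+\tfrac14\bar\rho\,T^2(3-T^2)|\nabla u|^2 .\tag{12}$$

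Suppose the left side vanishes. Then $\delta\boldsymbol j=0$, and $T\nabla u=\nabla\ln\cosh u=0$, so $T$ is constant. If $T\ne0$, Eq. (12) also gives $\delta\boldsymbol v=0$, and hence $\bar{\boldsymbol v}=0$. Equation (11) then gives $D=0$, a contradiction. So $T=0$, and $\delta\boldsymbol j=0$ gives $\delta\boldsymbol v=0$. ∎

The bound $M\le1$ cannot be relaxed. For uniform flow at fixed $\mu$, the current is proportional to $v(\mu-V-v^2/2)$, which peaks at $v=c$. Pairs of flows on either side of the peak carry the same current.

Theorem 2 also rules out symmetry breaking. A subsonic flow inherits, up to a phase, every symmetry of the container and potential that preserves its circulation.

**Raising the barrier**

We first show that a subsonic flow cannot deplete the condensate much. Let $\rho_0=f_0^2$ be the positive minimizer of $E$ at the same $\mu$. It is nonzero because $E[\psi]=-\frac g2\int\rho^2<0$. For $\Phi>0$, define the linear-response current $I_0$ by $I_0\Phi=\min\int\rho_0|\boldsymbol v'|^2$, where the minimum is over curl-free fields of circulation $\Phi$.

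**Theorem 3.** *A vortex-free flow with $M\le1$ satisfies $\rho\le\rho_0$ and*
$$\left[\frac{\int\rho_0^2\,(\rho_0/\rho)^6}{\int\rho_0^2}\right]^{1/6}\le1+\frac{M^2}2,\qquad\left(1-\frac{M^2}4\right)^2I_0\le I\le I_0 .\tag{13}$$

Thus, in any geometry, the density stays above $2/3$ of $\rho_0$ in this mean. The current stays above $9/16$ of its linear-response value. The first bound is an equality for uniform flow.

*Proof.* By Eq. (1), the ratio $G=f_0/f$ satisfies
$$-\nabla\cdot(\rho\nabla G)+2\rho c^2G(G^2-1)=\rho v^2G .\tag{14}$$
Multiplying by $\max(1-G,0)$ and integrating shows that $G\ge1$.

Next we test with a power, as is usual for stable solutions [16]. Multiply Eq. (14) by $G^{13}$ and use Eq. (5) with $\sigma=G^7$:
$$13\|G^6\nabla G\|^2+2\int\rho c^2G^{14}(G^2-1)\le M^2\|cG^7\|^2+\tfrac{49}4M^2\|G^6\nabla G\|^2 .$$
Since $49/4<13$, the gradient terms can be dropped. This leaves $\int\rho_0^2G^{12}\le(1+M^2/2)\int\rho_0^2G^{10}$, and Hölder's inequality gives the first bound.

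Now multiply Eq. (14) by $\sigma=G-1$. Because $G(G+1)\ge2$,
$$4\|\sigma\|_*^2\le\|v\sigma\|^2+\|v\|\,\|v\sigma\|\le M^2\|\sigma\|_*^2+M\|v\|\,\|\sigma\|_* .$$
Hence $\|v\sigma\|\le M^2\|v\|/(4-M^2)$, and so $\|vG\|\le\|v\|/(1-M^2/4)$. We have $I\Phi=\|v\|^2$ and $I_0\Phi\le\|vG\|^2$, which gives the lower bound on $I$. The upper bound follows from $\rho\le\rho_0$, since $\boldsymbol v$ minimizes $\int\rho|\boldsymbol v'|^2$ at fixed circulation. ∎

We now follow the protocol of [5]. Let $V_s$, $0\le s\le1$, be a smooth family of potentials, for instance a trap plus a barrier of height proportional to $s$.

**Theorem 4.** *Suppose that at $s=0$ there is a vortex-free flow with $M<1$.*

*(a) It extends to a smooth branch $\psi_s$ of stable vortex-free flows with the same $N$ and $\Phi$. Either $M<1$ on all of $[0,1]$, or the branch converges at some $s_*\le1$ to a vortex-free flow with $M=1$.*

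*(b) Suppose $M<1$ on $[0,s_1]$, and ramp the potential as $s=t/t_r$. Let $\Psi(t)$ start from $\psi_0$, be continuous in $H^1$, conserve $N$ and obey the energy balance. For large $t_r$, it stays within $C/t_r$ of $\psi_s$ in $H^1$, up to a phase, for $0\le t\le s_1t_r$.*

*Proof.* (a) Write $\langle a,b\rangle=\mathrm{Re}\int\bar ab$ and $Q(\phi)=2\langle\phi,L\phi\rangle$. When $M<1$, the operator $L$ is positive on the complement of $i\psi$, so $\langle\psi,L^{-1}\psi\rangle>0$. The implicit function theorem therefore continues $(\psi,\mu)$ at fixed $N$. Being vortex-free is an open condition, and $\Phi$ is locally constant. The number $M$ is continuous, because density ratios and velocities vary uniformly and $\|\sigma\|\le C\|\sigma\|_*$.

Let $s$ increase to the end $s_*$ of the interval on which $M<1$. We have $\mu\ge\min V$. Testing $A\ge0$ with a fixed bounded function bounds $\mu$ above in terms of $N$. The maximum principle gives $g\rho\le g\rho_0\le\mu-\min V$. By elliptic estimates, $\psi_s$ and $f_0$ converge smoothly along a subsequence.

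The limit of $f_0$ dominates the limit of $|\psi_s|$, so it is nonzero. By Hopf's lemma it is at least a constant times the distance to the wall. Thus $\psi_s/f_0$ converges in $C^1(\overline\Omega)$.

Suppose the limit ratio vanished at some $\boldsymbol r_0\in\overline\Omega$. Then $\rho_0/\rho\ge C^{-1}|\boldsymbol r-\boldsymbol r_0|^{-2}$, and $\int\rho_0^2(\rho_0/\rho)^6$ would diverge, even for $\boldsymbol r_0$ on a hard wall. This contradicts Eq. (13) and Fatou's lemma.

The limit is therefore vortex-free, with $M\le1$. By Theorem 2 it does not depend on the subsequence. If it has $M<1$ and $s_*<1$, the branch continues, contrary to the choice of $s_*$.

(b) This is an adiabatic estimate of a known type [17], whose spectral hypothesis is supplied here by Theorem 1. Write $\Psi=e^{-i\gamma}(\psi_s+\phi)$ with $\langle i\psi_s,\phi\rangle=0$. Let $\eta=\|\phi\|_{H^1}+1/t_r$, and let a prime denote $d/ds$. While $\eta$ is small,
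$$i\dot\phi=L\phi+(\mu_s-\dot\gamma)(\psi_s+\phi)-i\psi_s'/t_r+O(\eta^2),$$
with the error measured in the dual of the energy space. Pairing with $\psi_s$ gives $\mu_s-\dot\gamma=O(\eta)$.

Now pair with $\psi_s'$. Using $\langle\psi_s',\psi_s\rangle=0$ and $L\psi_s'=-(V_s'-\mu_s')\psi_s$, we get
$$\frac d{dt}\langle\psi_s',i\phi\rangle=-\langle(V_s'-\mu_s')\psi_s,\phi\rangle+O(\eta^2).$$
The excess energy $W=E_s[\Psi]-E_s[\psi_s]$ is comparable to $\|\phi\|_{H^1}^2$. By the energy balance,
$$\dot W=\frac2{t_r}\langle(V_s'-\mu_s')\psi_s,\phi\rangle+O(\eta^2/t_r).$$
For a large constant $C_1$, the quantity $Z=W+2\langle\psi_s',i\phi\rangle/t_r+C_1/t_r^2$ is comparable to $\eta^2$ and satisfies $|\dot Z|\le CZ/t_r$. Gronwall's inequality gives $\eta\le C/t_r$. By continuity, $\eta$ then remains small throughout the ramp. ∎

A slow ramp therefore cannot trigger the decay of the current before $M$ reaches 1.

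**Soft traps and ghost vortices**

We now remove the wall. The condensate fills $\mathbb R^3$ or a periodic waveguide of infinite cross section, with $V\to\infty$ at infinity. The energy norm now includes $\int|V||\phi|^2$. Parts (b)–(d) of Theorem 1 use compactly supported test functions and remain valid.

Part (a) needs a local version. A current-carrying ring is threaded by vortices, and the simulations of [5] also show "ghost" vortices outside the cloud. Such vortices force $M\ge2$ if Eq. (5) is evaluated over all space.

Let $\Omega$ now be any bounded open region on whose closure $\psi\ne0$. Let $M_\Omega$ be given by Eq. (5) with $\sigma$ compactly supported in $\Omega$. Define
$$\lambda=\inf\frac{\|\nabla w\|^2+4\|cw_1\|^2}{\|w\|^2}>0,$$
where $w$ is compactly supported in $\Omega$ and $\int\rho w_2=0$. This number depends only on the density.

**Theorem 5.** *Suppose that $2(V-\mu)\ge K^2>0$ outside $\Omega$ and in a shell of thickness $d$ inside its boundary. If $M_\Omega<1$ and*
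$$d>\frac2K\,\mathrm{arsinh}\left[\left(\frac{K^2}{(1-M_\Omega)\lambda}\right)^{1/4}\right],\tag{15}$$
*then $\psi$ is stable in the whole space, whatever vortices it has outside $\Omega$.*

*Proof.* Put $\Lambda=(1-M_\Omega)\lambda$. The substitution $x=\tan\tau$, followed by the symmetry $x\mapsto\sqrt\Lambda/(Kx)$, gives
$$\int_0^{\pi/2}\frac{d\tau}{\sqrt{\Lambda\cos^2\tau+K^2\sin^2\tau}}=2\int_0^{(\Lambda/K^2)^{1/4}}\frac{dx}{\sqrt{(1+x^2)(\Lambda+K^2x^2)}} .$$
Dropping the factor $1+x^2$ bounds this by the right side of Eq. (15). Hence, for some $q<1$, there is a Lipschitz function $\tau$ of the distance to the complement of $\Omega$ with the following properties. It equals $\pi/2$ outside $\Omega$, vanishes at depth $d$ and beyond, and satisfies
$$|\nabla\tau|^2\le q\,(\Lambda\cos^2\tau+K^2\sin^2\tau).$$

The localization formula [18] reads
$$Q(\phi)=Q(\phi\cos\tau)+Q(\phi\sin\tau)-\int|\nabla\tau|^2|\phi|^2 .$$
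By Eq. (2), the second term is at least $K^2\int|\phi|^2\sin^2\tau$. If $\phi\cos\tau\perp i\psi$, then Eq. (10) bounds the first term below by $\Lambda\int|\phi|^2\cos^2\tau$. So
$$Q(\phi)\ge(1-q)\min(\Lambda,K^2)\int|\phi|^2$$
on a subspace of codimension one. The spectrum of $Q$ is discrete, so its second eigenvalue is positive. Since $i\psi$ is a zero mode, zero is the lowest eigenvalue and is simple. ∎

The required thickness grows only logarithmically as $\lambda$ or $1-M_\Omega$ decreases. The implicit function argument and the ramp estimate of Theorem 4 use only stability. For a bounded barrier they therefore apply in a soft trap as long as the hypotheses of Theorem 5 hold. In particular, the presence of ghost vortices does not by itself signal an instability.

**Connection with the hydrodynamic and one-dimensional criteria**

Consider first a uniform flow in a straight guide with any transverse potential. Its sound speed is given by $c_s^2=N/(dN/d\mu)$. For a harmonic Thomas-Fermi profile this is $c(0)^2/2$, the value used in [5,6].

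Take $\sigma=\partial_\mu\ln f$ at fixed $v$. Differentiating Eq. (1) gives $-\frac1{4\rho}\nabla\cdot(\rho\nabla\sigma)+c^2\sigma=\frac12$. Therefore $\|\sigma\|_*^2=\frac12\int\rho\sigma=\frac14\,dN/d\mu$. By the Cauchy-Schwarz inequality, $\|v\sigma\|^2\ge v^2(\int\rho\sigma)^2/N$, and so
$$M\ge v/c_s .$$
The sound-speed ratio thus comes from a single trial function, a long phonon. The supremum in Eq. (5) also includes functions concentrated at the surface. Near a surface with confining force $F$, the only velocity scale is $F^{1/3}$, which is the scale of the surface-mode threshold [7].

In two situations the window $1\le M\le2$ closes at its lower end.

The first is the hydrodynamic limit without a vacuum region. Suppose that $c/c_0$ and $\boldsymbol v/c_0$ converge uniformly as $c_0\to\infty$ in a fixed container, and that the limit of $c/c_0$ is positive. We always have $M\le\max(v/c)$. A fixed trial function in a small ball around the maximum has $\vartheta\to0$ and $m$ arbitrarily close to that maximum. Parts (a) and (c) of Theorem 1 then give the local sonic criterion of [4].

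The second is a one-dimensional flow on a line, with bounded density and an arbitrary barrier. If $M>1$, choose a compactly supported $\sigma$ with $\|v\sigma\|>\|\sigma\|_*$. Take $w_1=\sigma$ and $\partial_xw_2=-2(\partial_xS)\sigma$, and return $w_2$ to zero over a long interval, at arbitrarily small cost. Equation (4) then approaches $4\|\sigma\|_*^2-4\|v\sigma\|^2<0$. Together with Eq. (10), this shows that $Q\ge0$ if and only if $M\le1$. This includes tunnel barriers, inside which $v/c$ can be very large.

**Conclusions**

We have replaced the numerical rule of [5] by a criterion proved for the three-dimensional GPE at every coupling and for every smooth constriction. Subsonic flow, defined by positivity of the scalar operator (7), is stable. In a container it is also unique, and it persists without vortices until it becomes sonic. Flows with $M>2$ are always unstable, and this threshold drops to $1+\sqrt\vartheta$ for localized trial functions with a small quantum-pressure fraction $\vartheta$.

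The results have limits. As in [5], the criterion is evaluated on the flow itself. Uniqueness and the exclusion of vortices are proved in a container, while in soft traps we prove the stability and instability statements. The instability is energetic, and $M$ alone cannot give more: a uniform supersonic flow without a barrier is dynamically stable by Galilean invariance. The growth of the unstable mode into a vortex ring remains to be described rigorously.
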